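\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newcommand{\qed}{\hspace{0.1in}\rule{1.5mm}{3.5mm}\vskip 0.1in}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\def\proof{\smallskip\noindent{\bf Proof:} }
\def\bC{{\mathbb C}}
\def\bQ{{\mathbb Q}}
\def\bZ{{\mathbb Z}}
\def\bE{{\mathbb E}}
\def\ca{{\cal A}}
\def\cf{{\cal F}}
\def\op{{\rm op}}
\def\Tr{{\rm Tr}}

\title{The left and right amenability of skew fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\bf Abstract.} We show that amenability of skew fields is not a
left-right symmetric property. Over every field of characteristic zero there is
a finitely generated skew field which is left amenable but not right amenable.
We also prove, in all characteristics, that a domain is amenable if and only if
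its tensor product with the free field satisfies the Ore condition.
\vskip 0.2in

\section{Introduction}
\begin{definition}
A unital algebra $\ca$ over a commutative field $k$ is left amenable if for every
finite dimensional subspace $V\subseteq\ca$ and every $\epsilon>0$ there is a
non-zero finite dimensional subspace $W\subseteq\ca$ with
$$\dim_k(VW)<(1+\epsilon)\dim_k W\,.$$
It is right amenable if the opposite algebra $\ca^\op$ is left amenable.
\end{definition}
Here $VW$ is the span of all products. Elek \cite{Elek} studied this notion for
skew fields. He proved that skew fields of finite Gelfand-Kirillov transcendence
degree are amenable and that the free field is not. Quantitative forms of the
definition appear in the work of Zhang \cite{Zh}, Gromov \cite{Gro} and
D'Adderio \cite{DA}. Bartholdi \cite{Bar} proved that a group algebra over any
field is amenable exactly when the group is.

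For groups the choice of a side is irrelevant, since inversion turns left
F{\o}lner sets into right ones. For domains it matters: the skew polynomial ring
over $k(t)$ defined by $t\mapsto t^2$ is amenable on one side only. However, this
difference disappears in the skew field of fractions, and each of the examples
in \cite{Elek} is amenable on both sides or on neither. To our knowledge it has
not been decided whether the two notions agree for all skew fields. We prove that
they do not. This is an isoperimetric counterpart of the fact that the left and
right degrees of a skew field extension can differ \cite{Cohn}, \cite{Sch}.

We call a domain $\ca$ right Ore if $a\ca\cap b\ca\neq0$ for all non-zero $a,b$.
(In \cite{Elek} this is called the left Ore property.) Let $\cf_k$ be the free
field over $k$ on countably many generators.

\begin{theorem}\label{main}
In (a), (b) and (d), let $k$ be a field of characteristic zero. In (c) the
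field $k$ is arbitrary.
\begin{description}
\item{(a)} There is a finitely generated skew field extension $D$ of $k$ which is
left amenable and is not right amenable.
\item{(b)} One can find such a $D$ in the skew field of fractions of an Ore
extension $K[x;\sigma,\delta]$, where the skew field $K$ is amenable on both sides.
\item{(c)} A domain $\ca$ over $k$ is left amenable if and only if the domain
$\ca\otimes_k\cf_k$ is right Ore.
\item{(d)} For $D$ as in (a), the domain $D\otimes_k\cf_k$ is right Ore but not
left Ore. The $k$-algebra $D^\op$ does not embed in a matrix algebra over any
left amenable skew field.
\end{description}
\end{theorem}
The free field is isomorphic to its opposite, so $D$ contains no copy of it.
Thus the right non-amenability of $D$ cannot be detected by the criterion of
\cite{Elek}, and needs a new argument. A right F{\o}lner subspace would produce
a large finite dimensional space of solutions of an equation $vx+wxb=0$. The
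derivation $\delta$ is designed so that whenever a space of solutions is almost
invariant under one of a sequence of finite dimensional subalgebras, part of it
is almost invariant under the next, much larger one. This cannot go on forever.
The passage from one subalgebra to the next uses quantum expanders, which is why
we need characteristic zero. We do not know whether (a) holds in positive
characteristic.

\section{Ore extensions and the free field}
We use the following results of \cite{Elek}, Sections 2 and 3.
\begin{description}
\item{(E1)} A left amenable domain is right Ore, and its skew field of fractions
is left amenable. Directed unions of left amenable skew fields are left amenable.
\item{(E2)} Let $V$ be a finite dimensional subspace of a skew field $D$. If
$\dim_k VW\geq\alpha\dim_kW$ for all finite dimensional $W\subseteq D$, then the
same holds for the finite dimensional $k$-subspaces of any left $D$-module. In
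particular, left amenability passes to skew subfields.
\end{description}
Let $K$ be a skew field over $k$, let $\sigma$ be a $k$-algebra endomorphism of
$K$, and let $\delta$ be a $k$-linear map with
$\delta(aa')=\delta(a)\sigma(a')+a\delta(a')$. The Ore extension
$K[x;\sigma,\delta]$ is the domain $\bigoplus_{i\geq0}x^iK$ with the rule
$$ax=x\sigma(a)+\delta(a)\qquad(a\in K)\,.$$
The next observation is standard, compare \cite{DA}.

\begin{proposition}\label{ore}
If $K$ is left amenable, then so are $K[x;\sigma,\delta]$ and its skew field of
fractions. If $K$ is amenable on both sides and $\sigma$ is surjective, then they
are amenable on both sides.
\end{proposition}
\proof
Let $V=\sum_{j\leq r}x^jV_0$, where $V_0\subseteq K$ is finite dimensional, and
fix $n$. There is a finite dimensional $V_1\subseteq K$ with
$V_0x^i\subseteq\sum_{j\leq i}x^jV_1$ for all $i<n$. Choose $W_0\subseteq K$ with
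$\dim_kV_1W_0<(1+\epsilon)\dim_kW_0$ and put $W=\bigoplus_{i<n}x^iW_0$. Then
$$\dim_kVW\leq(n+r)\dim_kV_1W_0<\frac{n+r}{n}(1+\epsilon)\dim_kW\,.$$
Since $n$ is arbitrary, the Ore extension is left amenable, and (E1) applies. If
$\sigma$ is surjective, then the opposite ring is an Ore extension of $K^\op$. \qed

\noindent
Let $\Phi$ be the free group on $y_1,z_1,y_2,z_2,\dots$, with a bi-invariant
order. By Lewin's theorem \cite{Lew}, $\cf_k$ is the skew subfield generated by
$k$ and $\Phi$ in the Malcev-Neumann series field $k((\Phi))$. For a domain $\ca$
the natural map $\ca\otimes_k\cf_k\to\ca((\Phi))$ is injective, as one sees by
comparing coefficients. Hence $\ca\otimes_k\cf_k$ is a domain.

We now prove Theorem \ref{main}(c). One direction is Tamari's counting argument
\cite{Tam}. The other was suggested by the theorem of Bartholdi and Kielak
\cite{BK} that a group algebra without zero divisors is Ore only if the group is
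amenable. It uses the following theorem of Fortin and Reutenauer \cite{FR}. Let
$L_i:U_1\to U_2$ be finitely many linear maps between finite dimensional
$k$-spaces, and let $s_i$ be distinct free generators. If $\sum L_i\otimes s_i$
is not injective on $U_1\otimes_k\cf_k$, then there is a subspace $U\subseteq U_1$
with $\dim_k\sum L_i(U)<\dim_kU$.

\begin{proposition}\label{crit}
A domain $\ca$ over $k$ is left amenable if and only if $\ca\otimes_k\cf_k$ is
right Ore.
\end{proposition}
\proof
Suppose that $\ca$ is left amenable, and let $a,b\in V\otimes\cf_k$ be non-zero,
with $V$ finite dimensional. Choose $W$ with $\dim_kVW<2\dim_kW$. The map
$(\xi,\eta)\mapsto a\xi-b\eta$ from $(W\otimes\cf_k)^2$ to $VW\otimes\cf_k$ is
right $\cf_k$-linear, so it has a non-zero kernel. This gives a non-zero common
right multiple of $a$ and $b$.

Suppose that $\ca$ is not left amenable. Replacing a subspace that witnesses this
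by one of its powers, we get $V$ with $\dim_kVW\geq2\dim_kW$ for all finite
dimensional $W$. Let $v_1,\dots,v_r$ be a basis of $V$ and put
\begin{equation}\label{ab}
a=\sum_{i=1}^rv_i\otimes y_i\,,\qquad b=\sum_{i=1}^rv_i\otimes z_i\,.
\end{equation}
Assume that $a\xi+b\eta=0$ for a non-zero pair $\xi,\eta\in W\otimes\cf_k$. Apply
the theorem of Fortin and Reutenauer to the $2r$ maps $W\oplus W\to VW$ given by
$(w,w')\mapsto v_iw$ and $(w,w')\mapsto v_iw'$. We obtain $U\subseteq W\oplus W$
with $\dim_kVW'<\dim_kU$, where $W'$ is the sum of the two projections of $U$.
But $\dim_kVW'\geq2\dim_kW'\geq\dim_kU$. So $a$ and $b$ have no non-zero common
right multiple. \qed

\begin{proposition}\label{ground}
Let $\ca$ be a domain over a field $F$ and let $k\subseteq F$ be a subfield. If
$\ca$ is not left (right) amenable over $F$, then it is not left (right) amenable
over $k$.
\end{proposition}
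\proof
It is enough to treat the left side. Inside $\ca((\Phi))$ we have
$\ca\otimes_k\cf_k\subseteq\ca\otimes_F\cf_F$. The elements (\ref{ab}),
constructed over $F$, lie in the smaller ring and have no non-zero common right
multiple in the larger one. Now apply Proposition \ref{crit} over $k$. \qed

\section{Generic matrices and almost invariant subspaces}
The aim of this section is the following statement. The important point is that
the number of matrices and the constants depend neither on the size of the
matrices nor on the module.

\begin{proposition}\label{exp}
For every $\lambda\geq1$ there are integers $n=n(\lambda)$ and $d(\lambda)$ with
the following property. Let $\Omega$ be an algebraically closed field of
characteristic zero, let $d\geq d(\lambda)$, and let
$\gamma_1,\dots,\gamma_n\in M_d(\Omega)$ be matrices whose $nd^2$ entries are
algebraically independent over $\bQ$. Let $X$ be a finite dimensional subspace of
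a right $M_d(\Omega)$-module such that
$$\dim\sum_{i=1}^nX\gamma_i\leq\lambda\dim X\,.$$
Then $X$ has a subspace $X'$ with
$$\dim X'\geq\tfrac12\dim X\qquad\mbox{and}\qquad
\dim X'M_d(\Omega)\leq8\lambda\dim X'\,.$$
\end{proposition}
We compare subspaces through their orthogonal projections, as in \cite{Elek} and
\cite{LZ}. For this we first need a suitable inner product. The next lemma is a
form of the Kempf-Ness theorem \cite{KN}, familiar from operator scaling
\cite{Gur}. We include a proof. Let $\bE$ be the orthogonal projection of
$M_d(\bC)\otimes M_m(\bC)$ onto $1\otimes M_m(\bC)$ in the Hilbert-Schmidt inner
product.

\begin{lemma}\label{scale}
Let $0<\rho_0<\rho$ and let $X\subseteq\bC^d\otimes\bC^m$ be a non-zero subspace
such that $\dim\big(X\cap(\bC^d\otimes S)\big)\leq\rho_0\,d\dim S$ for every
subspace $S\subseteq\bC^m$. Then there is $g\in GL_m(\bC)$ for which the
orthogonal projection $P$ onto $(1\otimes g)X$ satisfies $\bE(P)\leq\rho$.
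\end{lemma}
\proof
Let $\xi$ be the exterior product of a basis of $X$. On the set of invertible
contractions $g$ consider the function
$$f(g)=\log\|(1\otimes g)\xi\|^2-\rho\,d\log|\det g|^2\,.$$
We claim that it attains its minimum. Choose an orthonormal basis $e_1,\dots,e_m$
with $g^*ge_j=e^{-t_j}e_j$ and $t_1\geq\dots\geq t_m\geq0$. Tensoring it with the
standard basis of $\bC^d$ gives a basis indexed by pairs $(a,j)$. If $\xi_I$ are
the corresponding coordinates of $\xi$, then
$$\|(1\otimes g)\xi\|^2=\sum_I|\xi_I|^2\exp\Big(-\sum_{(a,j)\in I}t_j\Big)\,.$$
Call $I$ admissible if, for every $s$, at most $\rho_0ds$ of its elements have
$j\leq s$. By Abel summation, $\sum_{(a,j)\in I}t_j\leq\rho_0d\sum_jt_j$ for such
$I$. Take a basis of $X$ adapted to the subspaces
$X\cap(\bC^d\otimes\langle e_1,\dots,e_s\rangle)$. Its pivots form an admissible
$I$ with $\xi_I\neq0$. By compactness of the set of orthonormal bases, the sum of
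$|\xi_I|^2$ over admissible $I$ is therefore at least a constant $c>0$ independent
of the basis. Hence
$$f(g)\geq\log c+(\rho-\rho_0)\,d\sum_jt_j\,,$$
and the sublevel sets of $f$ are compact. This proves the claim.

Let $g$ be a minimum point and let $H\in M_m(\bC)$ be positive semidefinite. For
$t\geq0$ the matrix $e^{-tH}g$ is a contraction. Differentiating $f(e^{-tH}g)$ at
$t=0$, we get $\Tr\big(P(1\otimes H)\big)\leq\rho\,d\,\Tr H$. Since this holds
for all $H\geq0$, we have $\bE(P)\leq\rho$. \qed

\noindent{\bf Proof of Proposition \ref{exp}:}
Put $\eta=1/(4\sqrt{2\lambda})$. By a theorem of Hastings \cite{Has}, there is $n$
such that for all sufficiently large $d$ one can find unitary matrices
$\gamma_1,\dots,\gamma_n\in U(d)$ for which the map
$$a\mapsto\frac1n\sum_{i=1}^n\gamma_ia\gamma_i^*$$
has Hilbert-Schmidt operator norm less than $\eta$ on the matrices of trace zero.
This defines $n(\lambda)$ and $d(\lambda)$. The group $U(d)$ is Zariski dense in
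$M_d(\bC)$, so a non-zero polynomial in the entries vanishes only on a nowhere
dense subset of $U(d)^n$. After a small perturbation, the entries of the
$\gamma_i$ are thus algebraically independent over $\bQ$.

We may assume that the module is generated by $X$. After transposing the
matrices, it is $\Omega^d\otimes\Omega^m$ with $\gamma_i$ acting as
$\gamma_i\otimes1$. For fixed $d$ and $m$ the assertion is a first order statement
about the entries of the $\gamma_i$. By quantifier elimination in algebraically
closed fields of characteristic zero, it holds for all algebraically independent
tuples once it holds for one. So we may take $\Omega=\bC$ and the unitaries above.

Write $X^+=\sum\gamma_iX$ and $\rho_0=1/(8\lambda)$. We first show that
\begin{equation}\label{sparse}
\dim X^+>2\lambda\dim X
\end{equation}
for every non-zero $X$ satisfying the hypothesis of Lemma \ref{scale}. Apply the
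lemma with $\rho=1/(4\lambda)$. Since $1\otimes g$ commutes with the $\gamma_i$, we
may assume that $g=1$. Let $P$ and $P^+$ be the orthogonal projections onto $X$
and $X^+$, and let $r$ and $r^+$ be their ranks. The range of each
$\gamma_iP\gamma_i^*$ lies in $X^+$. Hence
$$r=\Tr\Big(P^+\cdot\frac1n\sum_i\gamma_iP\gamma_i^*\Big)
\leq\Tr\big(P^+\bE(P)\big)+\eta\sqrt{rr^+}\leq\rho r^++\eta\sqrt{rr^+}\,.$$
If $r^+\leq2\lambda r$, then the right hand side is at most $r/2+r/4$, which is
absurd. This proves (\ref{sparse}).

Now let $X$ be as in the proposition. Choose a submodule $Y$ that maximizes
$\dim(X\cap Y)-\rho_0\dim Y$, and put $X'=X\cap Y$. Comparison with the zero
submodule gives $\dim Y\leq8\lambda\dim X'$. Comparison with the submodules
containing $Y$ shows that the image $\overline X$ of $X$ in the quotient by $Y$
either is zero or satisfies the hypothesis of Lemma \ref{scale}. By (\ref{sparse}),
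$$2\lambda\dim\overline X\leq\dim\overline X^{\,+}\leq\lambda\dim X\,.$$
Therefore $\dim X'\geq\frac12\dim X$. \qed

\noindent
We also need the argument of Petridis \cite{Pet} for the Pl\"unnecke
inequalities. See \cite{Lec} for linear versions of these inequalities. Call a
function $\phi$ on the finite dimensional subspaces of a vector space
{\it submodular} if $\phi(0)=0$ and
$\phi(X+X')+\phi(X\cap X')\leq\phi(X)+\phi(X')$. For any finite family of linear
maps $T_i$ with a common target, $X\mapsto\dim\sum T_i(X)$ is submodular. Sums of
submodular functions are submodular.

\begin{lemma}\label{pet}
Let $\phi$ be submodular, and let $C$ be a finite set of invertible linear maps,
acting on the right, such that $\phi(Xc)=\phi(X)$ for all $X$ and all $c\in C$.
Suppose that $\Lambda\neq0$ and $\phi(\Lambda)\leq\mu\dim\Lambda$. Then there is a
non-zero $X\subseteq\Lambda$ such that
$$\phi(X)\leq\mu\dim X\qquad\mbox{and}\qquad\phi(XC)\leq\mu\dim XC\,,$$
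where $XC=\sum_{c\in C}Xc$.
\end{lemma}
\proof
Choose a non-zero $X\subseteq\Lambda$ for which $\mu_0=\phi(X)/\dim X$ is minimal.
Then $\mu_0\leq\mu$. The function $\psi=\phi-\mu_0\dim$ is submodular. It vanishes
at each $Xc$ and is non-negative on the subspaces of $Xc$. So for every $S$,
$$\psi(S+Xc)\leq\psi(S)+\psi(Xc)-\psi(S\cap Xc)\leq\psi(S)\,.$$
Starting from $S=0$ and adding the spaces $Xc$ one by one, we get
$\psi(XC)\leq0$. \qed

\section{The construction of a left amenable skew field}
From now on $k$ has characteristic zero. For $l\geq0$ define
$$\kappa_0=4,\qquad\kappa_{l+1}=10^5\kappa_l^4,\qquad
\lambda_l=32\kappa_l^2,\qquad n_l=n(\lambda_l)\,.$$
Choose integers $m_l\geq2n_l$ so large that $d_l=2^{m_l}$ satisfies
\begin{equation}\label{par}
d_l\geq l\kappa_l\qquad\mbox{and}\qquad d_{l+1}\geq d(\lambda_l)\qquad
\mbox{for all }l\geq0\,.
\end{equation}

\noindent{\bf The finite dimensional subalgebras.}
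Take variables $h_{l,j}$ and $g_{l,j}$, for $l\geq0$ and $1\leq j\leq m_l$, with
$$h_{l,j}\,g_{l,j}=-g_{l,j}\,h_{l,j}$$
and with all other pairs commuting. Let ${\cal M}_l$ be the set of the $4^{m_l}$
ordered square-free monomials in the variables with first index $l$. Take also
central variables $t_{l,i,\nu}$, for $1\leq i\leq n_l$ and $\nu\in{\cal M}_{l+1}$.
Let $A$ be the skew field of fractions of the resulting skew polynomial ring over
$k$. The elements $t_{l,i,\nu}$, $h_{l,j}^2$ and $g_{l,j}^2$ are algebraically
independent and generate a central subfield $F$. Let $\Omega$ be its algebraic
closure.

The $F$-span $A_l$ of ${\cal M}_l$ is a tensor product of $m_l$ quaternion
algebras, so $A_l\otimes_F\Omega\cong M_{d_l}(\Omega)$. The algebras $A_l$ commute
with each other, and $A$ is the union of the finite dimensional $F$-algebras
$$B_l=A_0A_1\cdots A_l\,.$$
For $1\leq i\leq n_l$ put
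$$\gamma_{l,i}=\sum_{\nu\in{\cal M}_{l+1}}t_{l,i,\nu}\,\nu\ \in A_{l+1}\,.$$
Choose the isomorphism $A_{l+1}\otimes_F\Omega\cong M_{d_{l+1}}(\Omega)$ so that
the matrices of the monomials have entries algebraic over the field generated by
the $h^2$ and $g^2$. Then the entries of $\gamma_{l,1},\dots,\gamma_{l,n_l}$ are
obtained from the $t_{l,i,\nu}$ by an invertible linear substitution over the
algebraic closure of that field. Hence they are algebraically independent over
$\bQ$, and Proposition \ref{exp} applies to them with $\lambda=\lambda_l$.

\vskip 0.1in\noindent{\bf The endomorphism.}
Let $G_m$ be the group of upper unitriangular $m\times m$ integer matrices,
embedded in $G_{m+1}$ as the upper left corner, and let $G=\bigcup G_m$. Each
$G_m$ is poly-$\bZ$. Therefore the group ring $A[G]$ is an Ore domain. Let $K$ be
its skew field of fractions. It is obtained from $k$ by repeatedly taking skew
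fields of fractions of Ore extensions by automorphisms, and directed unions. By
Proposition \ref{ore} and (E1), $K$ is amenable over $k$ on both sides.

With $e_{ij}$ denoting the matrix units, define elements of $G$ by
$$b=I+e_{12}\,,\qquad u_l=I+e_{12}+e_{23}+\dots+e_{l+1,l+2}\quad(l\geq0)\,.$$
These are sums of matrices, not sums in the group ring. Direct multiplication
gives
\begin{equation}\label{conj}
u_{l+1}=(I+e_{l+2,l+3})\,u_l\,,\qquad
u_l\,b\,u_l^{-1}=I+\sum_{j=2}^{l+2}(-1)^je_{1j}\,.
\end{equation}
Let $K_m$ be the skew subfield of $K$ generated by $B_m$ and $G_m$. Then
$K=\bigcup K_m$. If $l\geq m$, then $I+e_{l+2,l+3}$ centralizes $K_m$. So for
$a\in K_m$ the element
$$\sigma(a)=u_l^{-1}au_l$$
is the same for all $l\geq m$. This defines an endomorphism $\sigma$ of $K$ which
fixes $A$ pointwise. By (\ref{conj}), the conjugates $u_lbu_l^{-1}$ are pairwise
distinct. In particular $b\notin\sigma(K)$.

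\vskip 0.1in\noindent{\bf The derivation.}
Put
$$c_l=\sum_{i=1}^{n_l}\big(g_{l,2i-1}\,\gamma_{l,i}\,u_l
+g_{l,2i}\,\gamma_{l,i}\,u_{l+1}\big)\ \in K\,.$$
If $a\in K_m$ and $l>m$, then $a$ commutes with $A_l$ and $A_{l+1}$, and hence
$ac_l=c_l\sigma(a)$. Thus the sum
$$\delta(a)=\sum_{l\geq0}\big(ac_l-c_l\sigma(a)\big)$$
is finite for every $a\in K$. Each term is an $F$-linear $\sigma$-derivation, and
so is $\delta$. Let
$$R=K[x;\sigma,\delta]\,,$$
and let $\widetilde R$ be its skew field of fractions. The field $F$ is central in
$\widetilde R$. Proposition \ref{ore} gives:

\begin{proposition}\label{left}
The skew field $\widetilde R$ is left amenable over $k$.
\end{proposition}

\section{The failure of right amenability}
\begin{proposition}\label{right}
Let $M$ be a right $R$-module, and let $Z\subseteq M$ be a non-zero finite
dimensional $F$-subspace with $ZA_0=Z$. Then
$$\dim_F(Zx+Zxb)>\tfrac32\dim_FZ\,.$$
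\end{proposition}
Extending scalars does not change these dimensions. So for the proof we replace
$M$ by $M\otimes_F\Omega$, and all subspaces and dimensions are taken over
$\Omega$. Let $A$ act diagonally on $M^2$. Define linear maps $M^2\to M$ by
$$\Theta(v_1,v_2)=v_1x+v_2xb\,,\qquad\pi_l(v_1,v_2)=v_1u_l+v_2u_lb\quad(l\geq0)\,,$$
and set $\pi_{-1}=0$. The maps $\pi_l$ are $A$-linear, since $G$ commutes with $A$.

\begin{lemma}\label{inj}
For every $l\geq0$ we have $\ker\pi_l\cap\ker\pi_{l+1}=0$.
\end{lemma}
\proof
If $(v_1,v_2)$ lies in both kernels, then
$$v_2u_lbu_l^{-1}=-v_1=v_2u_{l+1}bu_{l+1}^{-1}\,.$$
By (\ref{conj}), the difference of the two conjugates of $b$ is a non-zero element
of the skew field $K$. So $v_2=0$, and then $v_1=0$. \qed

\begin{lemma}\label{deriv}
Let $l\geq0$, $1\leq i\leq n_l$, $e\in\{0,1\}$ and $j=2i-1+e$. Put
$\varepsilon_j=h_{l,j}g_{l,j}$. If $\Lambda\subseteq\ker\Theta$ is a subspace and
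$Y=\Lambda B_l$, then
$$\pi_{l+e}(\Lambda\,\varepsilon_j\gamma_{l,i})\subseteq
\Theta(Y)+\pi_{l-1}(Y)+\pi_l(Y)\,.$$
\end{lemma}
\proof
Write $h=h_{l,j}$. We have $\sigma(h)=h$, and $h$ commutes with $c_r$ unless
$r=l-1$ or $r=l$. It anticommutes with exactly one term of $c_l$ and commutes with
the others. The coefficients of $c_{l-1}$ lie in $B_l$. Consequently
$$\delta(h)=2\,\varepsilon_j\gamma_{l,i}\,u_{l+e}+a'u_{l-1}+a''u_l$$
with $a',a''\in B_l$, where the last two terms are absent if $l=0$. Since $h$
commutes with $b$ and $hx=xh+\delta(h)$, for $v=(v_1,v_2)\in M^2$ we get
\begin{align*}
\Theta(vh)&=\Theta(v)h+v_1\delta(h)+v_2\delta(h)b\\
&=\Theta(v)h+2\,\pi_{l+e}(v\,\varepsilon_j\gamma_{l,i})
+\pi_{l-1}(va')+\pi_l(va'')\,.
\end{align*}
For $v\in\Lambda$ the term $\Theta(v)h$ vanishes, and $vh$, $va'$, $va''$ lie in
$Y$. \qed

\begin{lemma}\label{step}
Let $\Lambda\subseteq\ker\Theta$ be a non-zero finite dimensional subspace with
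$\dim\Lambda B_l\leq\kappa_l\dim\Lambda$. Then there is a non-zero subspace
$\Lambda'\subseteq\Lambda$ with
$\dim\Lambda'B_{l+1}\leq\kappa_{l+1}\dim\Lambda'$.
\end{lemma}
\proof
Write $\kappa=\kappa_l$ and $\gamma_i=\gamma_{l,i}$. The proof has three steps.

\smallskip\noindent{\it Step 1: the generic elements.}
For finite dimensional $X\subseteq M^2$ put
$$\phi(X)=\dim XB_l+\dim\sum_{i=1}^{n_l}\sum_{e=0}^{1}
\pi_{l+e}(X\varepsilon_{2i-1+e}\,\gamma_i)\,.$$
This function is submodular, and $\phi(\Lambda)\leq4\kappa\dim\Lambda$ by Lemma
\ref{deriv}. The elements of $C=\{\varepsilon_1,\dots,\varepsilon_{2n_l}\}$ are
units of $B_l$. They commute with each other and with the $\gamma_i$, and the maps
$\pi_l,\pi_{l+1}$ are $A$-linear. Hence $\phi(Xc)=\phi(X)$ for $c\in C$. Lemma
\ref{pet} gives a non-zero $X_1\subseteq\Lambda$ with
\begin{equation}\label{x1}
\dim X_1B_l\leq\phi(X_1)\leq4\kappa\dim X_1
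\end{equation}
and
$$\phi(X_1C)\leq4\kappa\dim X_1C\leq4\kappa\dim X_1B_l\leq16\kappa^2\dim X_1\,.$$
Each $\varepsilon_j^2$ is a non-zero scalar, so $X_1\subseteq X_1C\varepsilon_j$.
It follows that the images of $\sum_iX_1\gamma_i$ under $\pi_l$ and under
$\pi_{l+1}$ both have dimension at most $\phi(X_1C)$. By Lemma \ref{inj},
$$\dim\sum_{i=1}^{n_l}X_1\gamma_i\leq32\kappa^2\dim X_1=\lambda_l\dim X_1\,.$$

\smallskip\noindent{\it Step 2: the algebra $A_{l+1}$.}
Apply Proposition \ref{exp} to $X_1$, regarding $M^2$ as a module over
$A_{l+1}\otimes_F\Omega$. We obtain $X_2\subseteq X_1$ with
$\dim X_2\geq\frac12\dim X_1$ and
$$\dim X_2A_{l+1}\leq256\kappa^2\dim X_2\,.$$
By (\ref{x1}) we also have $\dim X_2B_l\leq8\kappa\dim X_2$.

\smallskip\noindent{\it Step 3: the algebra $B_{l+1}$.}
The function $\phi'(X)=\dim XB_l+\dim XA_{l+1}$ is submodular, and
$\phi'(X_2)\leq\mu\dim X_2$ for $\mu=264\kappa^2$. It is invariant under the units
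of $B_l$, because these commute with $A_{l+1}$. Apply Lemma \ref{pet}, taking for
$C$ an $F$-basis of the division algebra $B_l$. We get a non-zero
$\Lambda'\subseteq X_2$ such that
$$\dim\Lambda'B_lA_{l+1}\leq\phi'(\Lambda'B_l)\leq\mu\dim\Lambda'B_l
\leq\mu\,\phi'(\Lambda')\leq\mu^2\dim\Lambda'\,.$$
Since $B_lA_{l+1}=B_{l+1}$ and $\mu^2\leq10^5\kappa^4$, the lemma is proved. \qed

\noindent{\bf Proof of Proposition \ref{right}:}
Suppose that $\dim(Zx+Zxb)\leq\frac32\dim Z$. Then
$\Lambda_0=Z^2\cap\ker\Theta$ has dimension at least $\frac12\dim Z$. Since
$B_0=A_0$, we have $\Lambda_0B_0\subseteq Z^2$. Hence
$\dim\Lambda_0B_0\leq4\dim\Lambda_0=\kappa_0\dim\Lambda_0$. Lemma \ref{step} now
produces non-zero subspaces $\Lambda_0\supseteq\Lambda_1\supseteq\dots$ with
$\dim\Lambda_lB_l\leq\kappa_l\dim\Lambda_l$. The space $\Lambda_lB_l$ is a non-zero
module over $A_l\otimes_F\Omega\cong M_{d_l}(\Omega)$. So by (\ref{par}),
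$$l\kappa_l\leq d_l\leq\dim\Lambda_lB_l\leq\kappa_l\dim\Lambda_0$$
for every $l$. This is impossible, since $\Lambda_0$ is finite dimensional. \qed

\noindent{\bf Proof of Theorem \ref{main}:}
Part (c) is Proposition \ref{crit}. For (a) and (b), put $V=A_0x+A_0xb$, a finite
dimensional $F$-subspace of $\widetilde R$. Let $W\subseteq\widetilde R$ be any
non-zero finite dimensional $F$-subspace. Proposition \ref{right}, applied to
$M=\widetilde R$ and $Z=WA_0$, gives
$$\dim_FWV>\tfrac32\dim_FWA_0\geq\tfrac32\dim_FW\,.$$
So $\widetilde R$ is not right amenable over $F$. By Proposition \ref{ground}, it
is not right amenable over $k$ either. Let $D$ be the skew subfield generated over
$k$ by a finite dimensional $k$-subspace that witnesses this. Then $D$ is finitely
generated and is not right amenable. It is left amenable by Proposition \ref{left}
and (E2).

The first statement of (d) follows from (c), applied to $D$ and to $D^\op$, since
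$\cf_k\cong\cf_k^\op$. For the second, suppose that $D^\op$ embeds in $M_n(E)$,
where $E$ is a left amenable skew field over $k$. Passing to a corner, we may
assume that the embedding is unital. Then $E^n$ is a left $D^\op$-module. Given
finitely many elements of $D^\op$, choose a subspace $W\subseteq E$ that is almost
invariant under their matrix entries. The subspace $W^n\subseteq E^n$ is then almost
invariant under the given elements. By (E2) this contradicts the fact that
$D^\op$ is not left amenable. \qed

\noindent{\bf Remark:} Both $\sigma$ and $\delta$ are needed in (b). If $\sigma$ is
surjective, then Proposition \ref{ore} gives amenability on both sides. If
$\delta=0$, then the skew field of fractions is also that of an Ore extension of
$\bigcup_nx^nKx^{-n}$ by an automorphism, and the same proposition applies. In our
proof the two sides are distinguished by Lemma \ref{inj}. The conjugates
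$u_lbu_l^{-1}$ which occur there are all different, whereas the conjugates
$u_l^{-1}bu_l$, which would occur for left modules, are eventually equal to
$\sigma(b)$.

\begin{thebibliography}{99}
\bibitem{Bar} {\sc L. Bartholdi}, On amenability of group algebras, I,
{\it Israel J. Math.} {\bf 168} (2008), 153--165.
\bibitem{BK} {\sc L. Bartholdi}, Amenability of groups is characterized by
Myhill's theorem (with an appendix by {\sc D. Kielak}), {\it J. Eur. Math. Soc.}
{\bf 21} (2019), 3191--3197.
\bibitem{Cohn} {\sc P. M. Cohn}, {\it Skew fields. Theory of general division
rings}, Cambridge University Press, 1995.
\bibitem{DA} {\sc M. D'Adderio}, On isoperimetric profiles of algebras,
{\it J. Algebra} {\bf 322} (2009), 177--209.
\bibitem{Elek} {\sc G. Elek}, The amenability and non-amenability of skew fields,
{\it Proc. Amer. Math. Soc.} {\bf 134} (2006), 637--644; arXiv:math/0311375.
\bibitem{FR} {\sc M. Fortin and C. Reutenauer}, Commutative/noncommutative rank of
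linear matrices and subspaces of matrices of low rank, {\it S\'em. Lothar. Combin.}
{\bf 52} (2004), Art. B52f.
\bibitem{Gro} {\sc M. Gromov}, Entropy and isoperimetry for linear and non-linear
group actions, {\it Groups Geom. Dyn.} {\bf 2} (2008), 499--593.
\bibitem{Gur} {\sc L. Gurvits}, Classical complexity and quantum entanglement,
{\it J. Comput. System Sci.} {\bf 69} (2004), 448--484.
\bibitem{Has} {\sc M. B. Hastings}, Random unitaries give quantum expanders,
{\it Phys. Rev. A} {\bf 76} (2007), 032315.
\bibitem{KN} {\sc G. Kempf and L. Ness}, The length of vectors in representation
spaces, in {\it Algebraic geometry}, Lecture Notes in Math. {\bf 732}, Springer,
1979, 233--243.
\bibitem{Lec} {\sc C. Lecouvey}, Pl\"unnecke and Kneser type theorems for dimension
estimates, {\it Combinatorica} {\bf 34} (2014), 331--358.
\bibitem{Lew} {\sc J. Lewin}, Fields of fractions for group algebras of free
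groups, {\it Trans. Amer. Math. Soc.} {\bf 192} (1974), 339--346.
\bibitem{LZ} {\sc A. Lubotzky and E. Zelmanov}, Dimension expanders,
{\it J. Algebra} {\bf 319} (2008), 730--738.
\bibitem{Pet} {\sc G. Petridis}, New proofs of Pl\"unnecke-type estimates for
product sets in groups, {\it Combinatorica} {\bf 32} (2012), 721--733.
\bibitem{Sch} {\sc A. H. Schofield}, Artin's problem for skew field extensions,
{\it Math. Proc. Cambridge Philos. Soc.} {\bf 97} (1985), 1--6.
\bibitem{Tam} {\sc D. Tamari}, A refined classification of semi-groups leading to
generalised polynomial rings with a generalized degree concept, in {\it Proceedings
of the International Congress of Mathematicians}, Amsterdam, 1954.
\bibitem{Zh} {\sc J. J. Zhang}, On lower transcendence degree, {\it Adv. Math.}
{\bf 139} (1998), 157--193.
\end{thebibliography}
\end{document}
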